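\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\sgn{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicity and genus of curves in general abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,L)$ be a general complex abelian surface of type $(1,d)$. Honigs, McDonald and McDonald showed that the multiplicities of curves in $|L|$ are unbounded as $d$ grows, while Knutsen and Lelli-Chiesa had bounded them for curves of geometric genus $2$. For every $d$, $g$ and $m\geq3$, we determine whether $|L|$ contains a curve of geometric genus $g$ with a point of multiplicity $m$. In particular $m\leq 2g-1$, and equality requires the curve to be hyperelliptic and $d$ to be divisible by $4$. We also show that a curve of geometric genus $g$ in a very general abelian surface has multiplicity at most $6g-6$, whatever its class.
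\end{abstract}

\maketitle

The singularities of curves of geometric genus $2$ in a general polarized abelian surface are well understood. Knutsen and Lelli-Chiesa \cite{KLC} proved that they have multiplicity at most $6$, and that a linear system of type $(d_1,d_2)$ contains a non-nodal curve of genus $2$ exactly when $4\mid d_2$. In higher genus, nodal curves exist in the whole expected range \cite{KLM,KLC}. Counts of hyperelliptic curves were obtained, conditionally, in \cite{Rose,BOPY}, and some of them were recently confirmed for types $(1,d)$ with $d\leq15$ in \cite{BGS}.

Points of higher multiplicity were studied by Honigs, McDonald and McDonald \cite{HMM}. Using the Fourier--Mukai transform, they showed that for each $m$ there are infinitely many $d$ such that every $(1,d)$-polarized surface $(A,L)$ of Picard rank $1$ has a curve in $|L|$ with multiplicity at least $m$. For instance, they obtain multiplicity at least $n+2$ when $d=2n(n+1)$ and $n$ is odd. Neither the exact multiplicity nor the genus of these curves is determined there in general. In the opposite direction, Dolce and Zucconi \cite{DZ} bound the multiplicity of a curve $C$ of geometric genus $g$ in any polarized abelian variety by $k(g)(1+\log (L\cdot C))^{\alpha(g)}$, with unspecified $k(g)$ and $\alpha(g)$.

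Our main result lists all combinations of degree, genus and multiplicity $m\geq 3$ that occur in a general primitive linear system. Put
\[
\varepsilon(d)=\begin{cases}1&\text{if } d\equiv0\pmod 4,\\ 2&\text{if } d\equiv2\pmod4,\\ 3&\text{if $d$ is odd.}\end{cases}
\]

\begin{thm}\label{main}
Let $(A,L)$ be a general $(1,d)$-polarized abelian surface and let $m\geq3$.
\begin{enumerate}[(a)]
\item There is a curve in $|L|$ of geometric genus $g$ with a point of multiplicity exactly $m$ if and only if
\begin{equation}\label{range}
\frac{m+\varepsilon(d)}2\ \leq\ g\ \leq\ d+1-\frac{m(m-1)}2 .
\end{equation}
In this range the point may be taken to be an ordinary $m$-fold point.
\item If $m=2g-1$, then the normalization of any such curve is hyperelliptic, and the points lying over the $m$-fold point are Weierstrass points.
\end{enumerate}
\end{thm}

The upper bound in \eqref{range} is the genus formula, so the content of (a) is the lower bound and the existence statement. For $g=2$ we recover the condition $4\mid d$ of \cite{KLC} for a triple point, and we find that $4$-tuple and $6$-tuple points do not occur. This answers \cite[Question~2]{HMM} for curves in $|L|$. The curves with $m\geq 2g-2$ appear in exactly the degrees that Rose's formula \cite{Rose} predicts for hyperelliptic curves.

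Outside the primitive class we have the following bounds. The second extends the bound $6$ of \cite{KLC} to every genus. For very general surfaces, it removes the dependence on the degree from the bound of \cite{DZ}.

\begin{thm}\label{allclasses}
Let $(A,L)$ be a very general $(1,d)$-polarized abelian surface, and let $C\subset A$ be an integral curve of geometric genus $g$ which is numerically equivalent to $rL$. For every $p\in C$,
\[
\mult_pC\leq\min\{2g-2+r,\ 6g-6\}.
\]
For $r=1,2,4$ and every $g\geq2$, the bound $2g-2+r$ is attained for suitable $d$.
\end{thm}

If the genus is ignored, an exact answer is available under the hypothesis of \cite{HMM}. It comes from the Kummer surface argument that Bauer \cite{Bauer} used for Seshadri constants, and the upper bound is essentially contained in \cite[Prop.~1.3]{BS}.

\begin{prop}\label{rankone}
Let $(A,L)$ be any $(1,d)$-polarized abelian surface of Picard rank $1$ and let $m\geq1$. Some curve in $|L|$ has a point of multiplicity exactly $m$ if and only if $m^2\leq 2d+1$.
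\end{prop}

To prove Theorem~\ref{main}, we let $A$ degenerate to an extension of an elliptic curve $E$ by $\C^*$. This is the degeneration used by Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} to construct nodal curves. Near the limit, a curve in $|L|$ consists of one copy of $E$ and several branched covers of small discs in $E$, and the degrees of these covers control both the genus and the multiplicity.

Section~\ref{background} contains background, the proof of Proposition~\ref{rankone}, and the degeneration. In Section~\ref{pieces} we prove that $m\leq 2g-1$ and study the curves with $m\geq2g-2$. In Section~\ref{gluing} we place these curves in an explicit family, which we use both to construct examples and to finish the proof of Theorem~\ref{main}. In Section~\ref{nonprimitive} we prove Theorem~\ref{allclasses} and show by an example that $6g-6$ cannot be replaced by $2g+2$. We do not determine the best bound that is independent of $r$.

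\section{Background on symmetric curves and theta functions}\label{background}

\subsection{Conventions}\label{conventions}
We work over $\C$. We write $l$ for the N\'eron--Severi class of $L$ and $\iota$ for the map $a\mapsto-a$. Every curve of class $l$ is a translate of a member of $|L|$, and it is integral if $A$ is general or has Picard rank $1$. If $X\to C\subset A$ is the normalization of an integral curve, then $\mult_pC$ is the length of the fiber of $X\to A$ over $p$.

Fix $r,g,m$. The surfaces containing an integral curve of class $rl$ and geometric genus $g$ with a point of multiplicity $m$ form a constructible subset of the moduli space. Indeed, the relative Hilbert scheme of pointed curves of class $rl$ is of finite type, and it can be stratified so that the curves have a simultaneous embedded resolution over each stratum. The same holds if we ask for the point to be ordinary, or for the conclusion of Theorem~\ref{main}(b) to fail. A constructible set either contains or misses a dense open set. Thus the existence of such a curve on the general surface may be tested on any one very general surface.

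\subsection{Symmetric curves}\label{symmetric}
We need the following facts from \cite[Ch.~4]{BL}, which are collected in \cite[Props.~1.2 and 1.3]{HMM}. A symmetric curve of class $l$ has odd multiplicity at four or more points of $A[2]$. For a suitable symmetric $L$ of class $l$, one eigenspace $V\subset H^0(A,L)$ of $\iota^*$ has dimension $\lfloor d/2\rfloor+1$. Its sections are locally odd functions at $N$ points of $A[2]$ and locally even at the others, where $N=4$ for even $d$ and $N=6$ for odd $d$. For the other eigenspace the parities are reversed.

An integral symmetric curve $C$ of class $l$, with multiplicity $m_a$ at $a\in A[2]$, descends to an integral curve $\overline C$ on the smooth Kummer surface of $A$. Adjunction and Riemann--Roch on this K3 surface give
\begin{equation}\label{kummer}
h^0(\mathcal O(\overline C))=p_a(\overline C)+1=2+\tfrac14\Big(2d-\sum_a m_a^2\Big).
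\end{equation}

\begin{proof}[Proof of Proposition~\ref{rankone}]
Suppose $C$ has class $l$ and multiplicity $m$ at the origin, with $m^2>2d$. Since $C\cdot\iota(C)=2d$, we have $C=\iota(C)$. Then \eqref{kummer} gives $m^2+3\leq\sum m_a^2\leq2d+4$.

Conversely, let $m^2\leq2d+1$. Choose $b\in A[2]$ at which the sections in $V$ have the parity of $m$, and let $V_m\subset V$ consist of those vanishing to order at least $m$ at $b$. There are $\lfloor m^2/4\rfloor$ monomials in two variables of degree less than $m$ and of the same parity. Hence
\[
\dim V_m\geq\lfloor d/2\rfloor+1-\lfloor m^2/4\rfloor\geq1 .
\]
Let $C$ be defined by a general $s\in V_m$. The quotients $s'/s$ with $s'\in V_m$ descend to sections of $\mathcal O(\overline C)$. Since $\sum m_a^2=N+4\sum\lfloor m_a^2/4\rfloor$, formula \eqref{kummer} gives $\dim V_m\leq\lfloor d/2\rfloor+1-\sum\lfloor m_a^2/4\rfloor$. Comparing the two estimates shows that $m_b=m$.
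\end{proof}

\subsection{A rank one degeneration}\label{degeneration}
Let $\mathcal D=\{(\tau,t)\in\C^2\mid 0<d\im t<\im\tau\}$. For $(\tau,t)\in\mathcal D$ and $\im\rho$ large, the quotient of $\C^2$ by the lattice with basis
\[
(1,0),\quad(0,1),\quad(\tau,d\,t),\quad(t,\rho)
\]
is an abelian surface of type $(1,d)$, and $(\tau,t,\rho)$ are linear coordinates on the Siegel space. Let $(z,w)$ be the coordinates on $\C^2$, and put $W=e^{2\pi iw}$ and $q^s=e^{2\pi is\rho}$. The surface is $A_q=G/\langle T\rangle$, where
\[
G=\C^2/\langle(1,0),(0,1),(\tau,d\,t)\rangle,\qquad T(z,W)=(z+t,qW).
\]
The group $G$ is a $\C^*$-bundle over $E=\C/(\Z+\Z\tau)$. We define the \emph{level} of $(z,W)\in G$ to be
\[
\frac{\log|W|+2\pi d\im t\im z/\im\tau}{\log|q|+2\pi d(\im t)^2/\im\tau}.
\]
The map $T$ raises the level by $1$. When $z$ and the level are bounded, the level is $\log|W|/\log|q|+o(1)$ as $q\to0$.

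For a suitable $L$ of class $l$, sections of $L^r$ are holomorphic functions on $\C\times\C^*$, of period $1$ in $z$, with $\theta(z+\tau,e^{2\pi idt}W)=e^{-2\pi irdz}\theta(z,W)$ and $\theta(z+t,qW)=W^{-r}\theta(z,W)$. Expanding in $W$ gives
\begin{equation}\label{theta}
\theta(z,W)=\sum_{j=0}^{r-1}\sum_{n\in\Z}q^{jn+rn(n-1)/2}f_j(z+nt)\,W^{j+rn}.
\end{equation}
Here $f_j$ lies in a space of theta functions of degree $rd$ on $E$ that does not depend on $q$. If $z$ and the norm of $f_j$ are bounded, then $|f_j(z+nt)|\leq e^{O(1+n^2)}$. The tails of \eqref{theta} are therefore negligible in all the estimates below.

Let $\vartheta$ be the odd Jacobi theta function of $E$, normalized by $\vartheta'(0)=1$, and let $\psi=\vartheta'/\vartheta$. For an integer $n\neq0$ put $[n]=\vartheta(nt)$, and put $[0]=1$. Given integers $0<n_1<\dots<n_h\leq d$ and $e_1,\dots,e_h>0$, set $a_j=n_jt/2$ and
\begin{equation}\label{matrix}
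M_{jk}=\psi(a_j+a_k)-\psi(a_j-a_k),\qquad
R_j=\vartheta(2a_j)^{-e_j}\prod_{k\neq j}\Big(\frac{\vartheta(a_j-a_k)}{\vartheta(a_j+a_k)}\Big)^{e_k},
\end{equation}
where $\psi(0)$ is read as $0$.

\begin{lemma}\label{generic}
For very general $(\tau,t)\in\mathcal D$, the following hold for all choices of the $n_j$ and $e_j$.
\begin{enumerate}[(a)]
\item The numbers $1,\tau,t$ are linearly independent over $\Q$, and no nontrivial Laurent monomial in $[1],[2],\dots$ equals $\pm1$.
\item The matrix $(M_{jk}-2\psi(a_k))_{j,k}$ is invertible.
\item Let $h\geq2$ and $0\neq v\in\C^h$. Suppose that every $v_j^{e_j}R_j$ is an algebraic number, and that $n_j/e_j$ is the same for all $j$ with $v_j\neq0$. Then the entries of $Mv$ are not all equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion is clear. If $[n]$ is the last factor occurring in a monomial, then the monomial has a zero or a pole at $t=1/n$, so it is a nonconstant function of $t$.

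(b) Take $t=iY$ and $\tau=iY^2$, and let $Y\to\infty$. For fixed real $x\neq0$, the product formula for $\vartheta$ gives $\vartheta(xt)\sim\sin(\pi xt)/\pi$ and $\psi(xt)\to-\pi i\sgn x$. Thus
\begin{equation}\label{limitmatrix}
M_{jk}\to-\pi i\,(1-\sgn(j-k)).
\end{equation}
The matrix in (b) tends to a triangular matrix with diagonal entries $\pi i$, so its determinant is not identically zero.

(c) The function $R_j$ is holomorphic and nowhere zero on the convex set $\mathcal D$, so we may fix a branch of $R_j^{-1/e_j}$. Then $v_j=\kappa_jR_j^{-1/e_j}$ with $\kappa_j$ algebraic. There are countably many choices of the $n_j,e_j,\kappa_j$, so it suffices to show that for each choice the entries of $Mv$ are not identically equal on $\mathcal D$.

Suppose they are, and let $Y\to\infty$ as before. Subtracting consecutive rows of \eqref{limitmatrix} shows that any limit $v^\infty$ of $v/|v|$ satisfies $v^\infty_j+v^\infty_{j+1}=0$. Hence all $\kappa_j$ are nonzero and $|v_1/v_h|\to1$. The $e_j$ are then proportional to the $n_j$, and \eqref{matrix} gives
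\[
\log|v_j|=\pi Y\sum_k\frac{n_k}{n_j}\min(n_j,n_k)+O(1).
\]
The sum is $\sum n_k$ for $j=1$, and it is the smaller number $\sum n_k^2/n_h$ for $j=h$. So $|v_1/v_h|\to\infty$, a contradiction.
\end{proof}

We now fix a very general triple $(\tau,t,\rho_0)$ and let $\rho$ run through $\rho_0+i,\rho_0+2i,\dots$. Then Lemma~\ref{generic} holds, every $A_q$ is very general, and $q\to0$. Limits are taken along this sequence, assertions are meant for small $q$, and we pass to subsequences without comment. We write $x\asymp y$ if $|x/y|$ is bounded away from $0$ and $\infty$.

\section{Cutting a curve into pieces}\label{pieces}

In this section each $A_q$ contains a curve $C$ of class $l$ and geometric genus $g$, with a point $p$ of multiplicity $m$. Let $X$ be its normalization and let $\widehat X=X\times_{A_q}G$.

\subsection{The bound $m\leq2g-1$}
After a translation, $C$ has the equation
\begin{equation}\label{primitive}
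\sum_{n\in\Z}q^{n(n-1)/2}f_q(z+nt)W^n=0,
\end{equation}
where $f_q$ has norm $1$. Lift $p$ to a point of $G$ with level in $[0,1)$. A further bounded translation in $z$ makes this lift equal to $(0,W_p)$. We may assume that $f_q$ converges to a nonzero theta function $f$ of degree $d$. Put
\[
B=\{c\in E\mid f(c)f(c+t)=0\},\qquad R(z)=-f(z)/f(z+t).
\]
Let $\Delta_c$ be the closed disc of radius $\delta$ about $c$. We take $\delta$ so small that the discs about distinct points $c+nt$, with $c\in B\cup\{0\}$ and $|n|\leq d+3$, are disjoint.

\begin{lemma}\label{cut}
The curve $X$ is obtained by gluing compact bordered surfaces $K$, which we call \emph{pieces}, to a surface $S$ along its boundary, with the following properties.
\begin{enumerate}[(a)]
\item The surface $S$ lifts to a graph $W=W_S(z)$ over the complement in $E$ of the interiors of some of the discs $\Delta_c$, $c\in B$. There $R$ has no zeros or poles, and $W_S\to R$ uniformly.
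\item A piece $K$ is connected and has $k_K\geq2$ boundary circles. We call the centers of the corresponding discs its \emph{ends}. They differ by multiples of $t$, and the orders of $R$ at them add up to $0$.
\item If $c$ is an end of $K$, then $K$ has a lift to $\widehat X$, with levels in $[-d-1,d+1]$, on which $z$ is a branched covering of $\Delta_c$ of degree $k_K$. Its branch points tend to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the circle $|W|=|q|^{1/2-n}$, the $k$-th term of \eqref{primitive} has modulus $|q|^{((k-n)^2-n^2)/2}|f_q(z+kt)|$. So the $n$-th term dominates the sum of the others wherever $f(z+nt)$ is bounded away from zero. By Rouch\'e's theorem, for $z$ outside the interiors of the $\Delta_c$, $c\in B$, there is exactly one root $W_S(z)$ between the circles with $n=0$ and $n=1$. It tends to $R(z)$. Its graph $S$ has level $o(1)$, and so embeds in $X$.

For $c\in B$, let $n'\leq0<n''$ be the integers closest to $0$ with $f(c+n't)\neq0$ and $f(c+n''t)\neq0$. Then $2\leq n''-n'\leq d+1$, and $c+nt\in B$ for $n'\leq n<n''$. For every $z\in\Delta_c$, equation \eqref{primitive} has $n''-n'$ roots between the circles with indices $n'$ and $n''$, and none on them. The corresponding part $\Gamma$ of $\widehat X$ is therefore a branched covering of $\Delta_c$. Over $\partial\Delta_c$ the roots are
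\begin{equation}\label{sheets}
W=q^{-n}W_S(z+nt),\qquad n'\leq n<n''.
\end{equation}
Thus each boundary circle of $\Gamma$ has degree $1$ over $\partial\Delta_c$ and is a boundary circle of some $T^{-n}S$. The interior of $\Gamma$ meets no $T^{-n}S$: the level forces $n'\leq n<n''$, and then $c+nt\in B$.

It follows that the components of $\Gamma$ are components of the closure of $\widehat X\setminus\bigcup T^nS$. Being compact, they have trivial stabilizer in $\langle T\rangle$, so they map isomorphically to components $K$ of the closure of $X\setminus S$. Every such $K$ arises in this way, since $X$ is connected. The function $W$ has no zeros or poles on the lift of $K$, so the argument principle and \eqref{sheets} give the assertion about orders. The description \eqref{sheets} remains valid outside any fixed smaller disc about $c$, so the branch points tend to $c$.

Finally, a component with one boundary circle is a graph over its disc, and we add it to $S$. Part (a) still holds, by the maximum principle for $W_S$ and $1/W_S$.
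\end{proof}

Let $m_S$ and $m_K$ be the lengths of the parts of the fiber over $p$ that lie in $S$ and in $K$, and let $g_K$ be the genus of $K$.

\begin{prop}\label{bound}
We have $m_S\leq1$ and $m_K\leq k_K$. If $m_K>0$, then the ends of $K$ lie in $\Z t$. Moreover
\begin{equation}\label{defect}
2g-1-m=(1-m_S)+\sum_K\big((k_K-2)+(k_K-m_K)+2g_K\big).
\end{equation}
In particular $m\leq2g-1$.
\end{prop}

\begin{proof}
The lifts of $p$ are the points $(nt,q^nW_p)$, with levels in $[n,n+1)$. At most one of them has level close to $0$, and $S$ is a graph, so $m_S\leq1$. By the choice of $\delta$, no lift of $p$ lies on the boundary of $S$. If one lies on the lift of $K$ in Lemma~\ref{cut}(c), then $|n|\leq d+3$ and $nt\in\Delta_c$. Hence $nt=c$, which determines $n$. The fiber over $p$ in $K$ is thus contained in the fiber of $z$ over $c$, which has length $k_K$. Adding Euler characteristics gives $2g-2=\sum_K(2k_K-2+2g_K)$, and \eqref{defect} follows.
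\end{proof}

\subsection{Curves with $m\geq2g-2$}
Call a piece \emph{full} if $m_K=k_K$. Full pieces satisfy a form of Weil reciprocity.

\begin{lemma}\label{reciprocity}
If a full piece has ends $n_1t,\dots,n_kt$, then
\[
q^{n_1+\dots+n_k}\,W_p^k\ \longrightarrow\ \lim_{z\to0}\prod_{j=1}^kR(z+n_jt)\in\C^* .
\]
\end{lemma}

\begin{proof}
Take the lift of the piece that lies over $\Delta_0$. The product of the values of $W$ on the fiber over $z$ is a holomorphic function $P(z)$ on $\Delta_0$, and $P(0)=W_p^k$ because the piece is full. By \eqref{sheets}, $q^{\sum n_j}P(z)$ converges to $\prod R(z+n_jt)$ on $\partial\Delta_0$. This product is holomorphic and nonzero on $\Delta_0$ by Lemma~\ref{cut}(b), so the maximum principle finishes the proof.
\end{proof}

Suppose now that $m\geq2g-2$. By \eqref{defect}, one of the following holds:
\begin{enumerate}[(I)]
\item every piece is a full annulus;
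\item $m=2g-2$, $m_S=1$, and all pieces but one are full annuli. The remaining piece is either an annulus with $m_K=1$ or a full piece with three ends.
\end{enumerate}
In both cases all ends lie in $\Z t$. Let $\nu_n$ be the order of $R$ at $nt$. We have $R(z+1)=R(z)$ and $R(z+\tau)=e^{2\pi idt}R(z)$. Comparing factors of automorphy, and using the independence of $1,\tau,t$, we obtain
\begin{equation}\label{product}
R(z)=\text{const}\cdot\prod_n\vartheta(z-nt)^{\nu_n},\qquad\sum_nn\nu_n=d .
\end{equation}

\begin{prop}\label{caseII}
In case \textup{(II)}, if $m\geq3$ then $d$ is even.
\end{prop}

\begin{proof}
Changing the lift of $p$ and translating $z$ by a multiple of $t$, we may assume that $(0,W_p)$ lies on $S$. Then $0$ is not an end and $W_p\to R(0)$. By Lemma~\ref{reciprocity}, the ends of a full piece satisfy
\begin{equation}\label{relation}
\sum_{j=1}^kn_j=0,\qquad\prod_{j=1}^k\prod_n[n_j-n]^{\nu_n}=\pm\prod_n[n]^{k\nu_n}.
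\end{equation}

Suppose there is a full annulus. Its ends are $\pm at$ for an integer $a>0$, and \eqref{relation} becomes
\[
\prod_{n>0}\Big(\frac{[a-n][a+n]}{[n]^2}\Big)^{\nu_n+\nu_{-n}}=\pm1 .
\]
If $n$ is the largest index with $\nu_n+\nu_{-n}\neq0$, then nothing cancels the factor $[a+n]$, contrary to Lemma~\ref{generic}(a). So $\nu_{-n}=-\nu_n$ for all $n$, and $d=2\sum_{n>0}n\nu_n$ is even.

Suppose there is no full annulus. Since $m\geq3$, the only piece is full with three ends, given by nonzero integers $n_1<n_2<n_3$ with sum $0$. The orders $e_j=\nu_{n_j}$ also have sum $0$, and \eqref{relation} becomes
\[
[n_2-n_1]^{e_3}[n_3-n_1]^{e_2}[n_3-n_2]^{e_1}\,[n_1]^{3e_1}[n_2]^{3e_2}[n_3]^{3e_3}=\pm1 .
\]
The index $n_3-n_1$ exceeds the other five in absolute value, so $e_2=0$. If $n_2>0$, then $n_2-n_1$ exceeds the remaining four, so $e_3=0$. If $n_2<0$, then $n_3-n_2$ does, so $e_1=0$. Either way all $e_j$ vanish, which contradicts \eqref{product}.
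\end{proof}

\section{The curves $X_{\mu,\lambda}$ and proof of Theorem~\ref{main}}\label{gluing}

\subsection{Definition of $X_{\mu,\lambda}$}\label{family}
We use a variant of the classical plumbing construction (cf.~\cite[Ch.~III]{Fay}) in which the form $dz$ is preserved. For $1\leq j\leq h$, fix $c_j\in\C$ and integers $n_j>0$ and $e_j$ with $\sum n_je_j=d$. Assume that the $2h$ points
\[
a_j=c_j+n_jt/2,\qquad b_j=c_j-n_jt/2
\]
are distinct and nonzero in $E$. Let $E^\circ$ be the complement of the open discs of small radius $\delta$ about them. For $\mu,\lambda\in\C^h$ near $0$, define the $j$-th \emph{neck} to be
\[
\{(x,y)\in\C^2\mid xy=\lambda_j,\ |u|\leq\delta\},\qquad\text{where }u=x+y+\mu_j .
\]
It is the double cover of the disc $|u|\leq\delta$ branched at $\mu_j\pm2\sqrt{\lambda_j}$. Glue it to $E^\circ$ by $z=a_j+u$ along the boundary circle where $|x|>|y|$, and by $z=b_j+u$ along the other. We obtain a proper flat family of nodal curves $X_{\mu,\lambda}$ of arithmetic genus $h+1$, which are smooth when all $\lambda_j\neq0$. The form $dz$ extends over the necks as $du$. The curve $X_{\mu,0}$ is $E$ with $a_j+\mu_j$ glued to $b_j+\mu_j$, and on it we consider
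\[
Q_\mu(z)=\prod_j\Big(\frac{\vartheta(z-a_j-\mu_j)}{\vartheta(z-b_j-\mu_j)}\Big)^{e_j}.
\]

Let $\alpha_0,\beta_0\subset E^\circ$ be loops representing the periods $1,\tau$, and let $\alpha_j$ be the boundary circle about $a_j$. The sections of the dualizing sheaves of the fibers form a vector bundle, which is trivialized by the periods along $\alpha_0,\dots,\alpha_h$. So there is a unique section $\eta$ of the relative dualizing sheaf which has constant $\alpha$-periods and equals $\frac1{2\pi i}d\log Q_0$ on $X_{0,0}$. Its $\alpha$-periods are integers.

All periods of $dz$ are constant, and its $\alpha$-periods are $1,0,\dots,0$. The bilinear relation for $dz$ and $\eta$ therefore shows that $\int_{\beta_0}\eta$ is constant. Evaluating on $X_{0,0}$, we find that it is congruent to $\sum n_je_jt=d\,t$ modulo $\Z$. Hence
\[
W(z)=\exp\Big(2\pi i\int_0^z\eta\Big)
\]
defines a section of $G$ over $E^\circ$. For $\lambda=0$ it equals $Q_\mu(z)/Q_\mu(0)$.

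On the $j$-th neck, $2\pi i\eta$ is $e_j\,dx/x$ plus the differential of a function holomorphic in $x$, $y$ and the parameters. So the continuations of $W$ into the neck from the side of $a_j$ and from the side of $b_j$ have the form
\[
W_j^+=x^{e_j}\Phi_j(x,y),\qquad W_j^-=y^{-e_j}\Psi_j(x,y),
\]
where $\Phi_j,\Psi_j$ are holomorphic units, also in the parameters. Their ratio is constant on each neck, so $U_j=\Phi_j/\Psi_j$ is a holomorphic unit in $(\mu,\lambda)$ alone.

\begin{lemma}\label{extension}
Let all $\lambda_j$ be nonzero. The map $(z,W)\colon E^\circ\to A_q$ extends over the $j$-th neck if and only if
\begin{equation}\label{matching}
\lambda_j^{e_j}U_j(\mu,\lambda)=q^{n_j}.
\end{equation}
If this holds for all $j$, then $X_{\mu,\lambda}$ maps birationally onto a curve of class $l$.
\end{lemma}

\begin{proof}
The map extends exactly when $(a_j+u,W_j^+)$ and $(b_j+u,W_j^-)$ differ by a power of $T$. This power must be $T^{n_j}$, which gives \eqref{matching}. Since $A_q$ has Picard rank $1$, the pushforward of $X_{\mu,\lambda}$ has class $rl$ for some $r\geq1$. The integral of $\frac i2dz\wedge d\bar z$ over $X_{\mu,\lambda}$ is the area of $E$. By Lemma~\ref{cut}, the same is true of a curve of class $l$. So $r=1$, and the map is birational onto its image because $l$ is primitive.
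\end{proof}

We call the data \emph{symmetric} if there is an involution $j\mapsto j'$ with $c_{j'}=-c_j$ in $E$, $n_{j'}=n_j$ and $e_{j'}=e_j$. In that case $z\mapsto-z$ and $(x,y)\mapsto(-y,-x)$ define an isomorphism
\[
\iota\colon X_{\mu,\lambda}\to X_{\mu',\lambda'},\qquad\mu'_{j'}=-\mu_j,\quad\lambda'_{j'}=\lambda_j .
\]
The function $Q_0(z)Q_0(-z)$ is elliptic without zeros or poles, hence constant. So $\iota^*\eta$ and $-\eta$ agree on $X_{0,0}$. Both have constant $\alpha$-periods, so they agree everywhere, and
\begin{equation}\label{inverse}
W\circ\iota=1/W .
\end{equation}

\subsection{Construction of curves}

\begin{prop}\label{existence}
If $m\geq3$ and \eqref{range} holds, then $A_q$ contains a curve of class $l$ and geometric genus $g$ with an ordinary $m$-fold point.
\end{prop}

\begin{proof}
Put $k=\lfloor m/2\rfloor$, $d_0=\lfloor m^2/2\rfloor$ and $s=g-1-k$. By \eqref{range} we have $0\leq s\leq d-d_0$. Moreover, if $s=0$, then $d-d_0$ is divisible by $4$ for odd $m$ and by $2$ for even $m$.

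We start with $k$ \emph{central} necks, given by
\[
c_j=0,\qquad n_j=m+1-2j,\qquad e_j=2\qquad(1\leq j\leq k).
\]
For these $\sum n_je_j=d_0$. We bring this sum up to $d$ as follows.
\begin{itemize}
\item If $s=0$ and $m$ is odd, increase $n_1$ by $(d-d_0)/2$.
\item If $s=0$ and $m$ is even, increase $e_k$ by $d-d_0$.
\item If $s>0$, add $s$ necks with $e_j=1$. The first has $c_j=1/2$ and $n_j=d-d_0-s+1$. The others have $n_j=1$, and their centers are very general pairs $\pm c$, together with $\tau/2$ if $s$ is even.
\end{itemize}
The data are symmetric and $h=g-1$. On the central necks, $e_j$ is even, $n_j\equiv m-1\pmod2$, and the ratios $n_j/e_j$ are distinct.

Restrict to the parameters with $\mu=0$ and $\lambda_{j'}=\lambda_j$, so that $\iota$ is an involution of $X_{0,\lambda}$. On a central neck its fixed points are the two zeros $P_j^\pm=(\pm x_j,\mp x_j)$ of $u$, where $x_j^2=-\lambda_j$. At these points $W_j^+W_j^-=1$ by \eqref{inverse}, so $W_j^+(P_j^\pm)^2=\lambda_j^{e_j}U_j$. The ratio of the two values $W_j^+(P_j^\pm)$ is therefore $\pm1$. It tends to $(-1)^{e_j}=1$ as $\lambda\to0$, so the values agree. Being even in $x_j$, their common value has the form $\lambda_j^{e_j/2}V_j(\lambda)$, where $V_j$ is a holomorphic unit with $V_j^2=U_j$.

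For each central neck we impose the equation $\lambda_j^{e_j/2}V_j=q^{n_j/2}$. For each other orbit $\{j,j'\}$ we impose \eqref{matching} for $j$, which implies \eqref{matching} for $j'$ by symmetry. There is one equation for each free variable $\lambda_j$, and its left side is a positive power of $\lambda_j$ times a unit. After extracting roots, the inverse function theorem gives a solution with $|\lambda_j|\asymp|q|^{n_j/e_j}$. By Lemma~\ref{extension}, the image $C$ of $X_{0,\lambda}$ has class $l$ and geometric genus $g$.

Let $p\in A_q$ be the image of $\frac{m-1}2(t,\rho)$. Its lifts to $G$ are the points $(nt,q^n)$, of level $n$, with $n\in\frac{m-1}2+\Z$. On $E^\circ$ the level is $o(1)$, so $E^\circ$ has no point over $p$ if $m$ is even, and only the point $z=0$ if $m$ is odd. On the necks the level is bounded, by the maximum principle. So for small $\delta$, a point over $p$ on the $j$-th neck must have $u=0$ and $a_j\in\frac12\Z t$ in $E$. The second condition fails on the necks that are not central. On a central neck, both points $P_j^\pm$ map to $(n_jt/2,q^{n_j/2})$ and hence to $p$.

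Thus $C$ has exactly $m$ branches at $p$, and they are smooth because $dz\neq0$ on each. The slope $dw/dz$ is bounded at $z=0$, while at $P_j^\pm$ it equals $\pm(e_j+o(1))/(4\pi ix_j)$. Since $|x_j|\asymp|q|^{n_j/2e_j}$ with distinct exponents, the $m$ slopes are distinct.
\end{proof}

\subsection{The congruence conditions}
We return to the setting of Section~\ref{pieces}, where case (I) remains to be treated.

\begin{prop}\label{caseI}
Suppose that $m\geq3$ and that every piece is a full annulus. Then $d$ is even. If $m=2g-1$, then $4\mid d$, the curve $X$ is hyperelliptic, and the points over $p$ are Weierstrass points.
\end{prop}

\begin{proof}
There are $h=g-1$ pieces, and $m=2h+m_S$. By Lemma~\ref{reciprocity}, the two ends of a piece add up to $2st$, with $s\in\frac12\Z$ independent of the piece and $q^sW_p\asymp1$. If $m_S=1$, then $s$ is an integer and the point of $S$ over $p$ has $z=st$.

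Translate $z$ by $-st$. The ends become $\pm a_j$, where $a_j=n_jt/2$, with $0<n_1<\dots<n_h$ and $n_j\equiv2s\pmod2$. By Lemma~\ref{cut}(c) we are free to decrease $\delta$. Translate $w$ so that $W_S(0)=1$. The lifts of $p$ are now the points $(nt,\kappa q^n)$ with $n\in s+\Z$, for some $\kappa\in\C^*$ depending on $q$. If $m_S=1$, then $\kappa=1$.

Each piece is a double cover of a disc with two branch points, which tend to its center. Writing them as $\mu_j\pm2\sqrt{\lambda_j}$ identifies $X$ with $X_{\mu,\lambda}$, where all $c_j=0$ and $(\mu,\lambda)\to0$. Let $e_j$ be the order of $R$ at $a_j$, so that $\sum n_je_j=d$ by \eqref{product}. The $\alpha$-periods of $dw$ are integers converging to those of $\eta$, so $dw=\eta$. Therefore \eqref{matching} holds. This forces $e_j>0$, and hence $n_j\leq d$.

\smallskip
\emph{Step 1: an odd function of $\mu$.} For arbitrary small $(\mu,\lambda)$, let $P_j=(x_j,y_j)$ and $P_j'=(y_j,x_j)$ be the zeros of $u$ on the $j$-th neck, and put
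\[
F_j=W_j^+(P_j)\,W_j^-(P_j')=\Phi_j(x_j,y_j)\,\Phi_j(y_j,x_j)/U_j .
\]
This is symmetric in $x_j$ and $y_j$, so it is a holomorphic unit in $(\mu,\lambda)$. By \eqref{inverse} we have $F_j(-\mu,\lambda)=F_j(\mu,\lambda)^{-1}$. For $\lambda=0$,
\[
F_j(\mu,0)=\frac{Q_\mu(a_j)Q_\mu(-a_j)}{Q_\mu(0)^2}
=\prod_k\left(\frac{\vartheta(a_j-a_k-\mu_k)\,\vartheta(a_j+a_k+\mu_k)\,\vartheta(a_k-\mu_k)^2}{\vartheta(a_j-a_k+\mu_k)\,\vartheta(a_j+a_k-\mu_k)\,\vartheta(a_k+\mu_k)^2}\right)^{e_k}.
\]
The factor with $k=j$ contains $\vartheta(-\mu_j)/\vartheta(\mu_j)=-1$, so $F_j(0,0)=(-1)^{e_j}$. Thus $H_j=\log((-1)^{e_j}F_j)$ is holomorphic and odd in $\mu$. In particular it vanishes for $\mu=0$ and all $\lambda$, which gives
\begin{equation}\label{linear}
H_j(\mu,\lambda)=2\sum_k\big(M_{jk}-2\psi(a_k)\big)e_k\mu_k+o(|\mu|)\qquad\text{as }(\mu,\lambda)\to0 .
\end{equation}

On our curves, $P_j$ and $P_j'$ lie over $p$. So $W_j^\pm=\kappa q^{\pm n_j/2}$ at both points, and $F_j=\kappa^2$ for every $j$. It follows that
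\begin{equation}\label{equal}
(-1)^{e_1}=\dots=(-1)^{e_h}=\lim\kappa^2,\qquad H_1=\dots=H_h .
\end{equation}

\smallskip
\emph{Step 2: the case $m=2g-1$.} Here $m_S=1$, so the $n_j$ are even and $\kappa=1$. By \eqref{equal} the $e_j$ are even too, and $4$ divides $d=\sum n_je_j$. Moreover all $H_j$ vanish, so \eqref{linear} and Lemma~\ref{generic}(b) give $\mu=0$. Then $\iota$ is an involution of $X$. It fixes the $2h$ points $P_j,P_j'$ and the four points of $E[2]$, which makes $2g+2$ points in all. So it is a hyperelliptic involution, and it fixes every point over $p$.

\smallskip
\emph{Step 3: the case $m=2g-2$.} Here $h\geq2$. Suppose that $d$ is odd. By \eqref{equal}, every $e_j$ is odd. The equality $W_j^+(P_j)=W_j^+(P_j')$ gives $(x_j/y_j)^{e_j}\to1$, so $x_j/y_j$ tends to a root of unity $\zeta_j\neq-1$. Hence
\[
\frac{\mu_j^2}{\lambda_j}=\frac{(x_j+y_j)^2}{x_jy_j}\ \longrightarrow\ \xi_j=2+\zeta_j+\zeta_j^{-1}\neq0 .
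\]
The leading coefficient of $Q_0$ at $a_j$ is $R_j$. Since $Q_0(-z)=1/Q_0(z)$, we get $U_j(0,0)=\pm R_j^2$. So \eqref{matching} yields
\[
\mu_j^{2e_j}R_j^2/q^{n_j}\ \longrightarrow\ \pm\xi_j^{e_j}.
\]
Let $\gamma=\min_j n_j/2e_j$ and $v_j=\lim e_j\mu_j/q^\gamma$. Then $v_j\neq0$ exactly when $n_j/2e_j=\gamma$, and every $v_j^{e_j}R_j$ is algebraic. Dividing \eqref{linear} by $q^\gamma$ and using \eqref{equal}, we see that the entries of $Mv$ are all equal. This contradicts Lemma~\ref{generic}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{conventions} we may argue on the surfaces $A_q$. A curve of class $l$ has arithmetic genus $d+1$, and a point of multiplicity $m$ lowers the genus by at least $m(m-1)/2$. This gives the upper bound in \eqref{range}. By Proposition~\ref{bound} we have $m\leq2g-1$. By Propositions~\ref{caseII} and~\ref{caseI}, $m=2g-1$ implies $4\mid d$, and $m=2g-2$ implies $2\mid d$. Together these say that $m\leq2g-\varepsilon(d)$. Existence is Proposition~\ref{existence}. Part (b) follows from Proposition~\ref{caseI}, since $m=2g-1$ occurs only in case (I).
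\end{proof}

\section{Curves in non-primitive classes}\label{nonprimitive}

\subsection{The bounds of Theorem~\ref{allclasses}}
Suppose that the very general surface contains an integral curve $C$ of class $rl$ and geometric genus $g$, with a point $p$ of multiplicity $m$. As before, $X$ denotes the normalization.

\begin{prop}
We have $m\leq2g-2+r$.
\end{prop}

\begin{proof}
Take such a curve on each $A_q$, with equation \eqref{theta}. As in Section~\ref{pieces}, we may assume that $p$ lifts to $(0,W_p)$, where $\log|W_p|/\log|q|$ has a finite limit $s_0$. Write $f_j=\gamma_j\phi_j$, where $\gamma_j\geq0$, $\max\gamma_j=1$, and $\phi_j$ converges to a nonzero theta function $\phi_j^\infty$. Put
\[
v_j=\lim\frac{\log\gamma_j}{\log|q|}\in[0,\infty],\qquad v_{j+rn}=v_j+jn+\frac{rn(n-1)}2 .
\]
For real $s$ outside a discrete set $\Sigma$, the minimum of $v_N+Ns$ is attained at a unique index $N(s)=j+rn$. The corresponding term of \eqref{theta} dominates on $|W|=|q|^s$, locally uniformly in $s$, wherever $\phi_j^\infty(z+nt)$ is bounded away from zero. The function $N(s)$ is non-increasing and satisfies $N(s-1)=N(s)+r$, so its jumps are at most $r$.

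Since $t$ is not torsion, only finitely many of the numbers $\phi_j^\infty(nt)$ vanish. Choose $s_-<s_0<s_+$ outside $\Sigma$ such that those belonging to $N(s_\pm)$ do not. Let $\Delta$ be a small disc about $0$. Then the part $\Gamma$ of $\widehat X$ over $\Delta\times\{|q|^{s_+}\leq|W|\leq|q|^{s_-}\}$ is a branched covering of $\Delta$, and it embeds in $X$. We may assume that $\partial\Delta$ contains no branch point, and no zero of the finitely many functions $\phi_j^\infty(z+nt)$ belonging to $s\in[s_-,s_+]$. Over $\partial\Delta$, each value of $\log|W|/\log|q|$ on $\Gamma$ is then within $o(1)$ of $\Sigma$. By Rouch\'e's theorem, it is close to $s_0$ on at most $r$ sheets.

A component of $\Gamma$ of degree $k$ contributes at most $k$ to $m$. If it is not a disc, its Euler characteristic $\chi$ is at most $0$, and it contains $k-\chi\geq k$ zeros of $dz$. Such components contribute at most $2g-2$ in total. If it is a disc containing a point over $p$, its boundary is connected, so $\log|W|/\log|q|$ is close to a single element of $\Sigma$ there. By the maximum principle this element is $s_0$. So the discs contribute at most $r$ in total.

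It remains to note that $\Gamma$ contains the whole fiber of $\widehat X$ over $(0,W_p)$, which has length $m$.
\end{proof}

The second bound needs no degeneration. In the spirit of Manin's method for function fields, we differentiate abelian integrals with respect to moduli.

\begin{prop}
We have $m\leq6g-6$.
\end{prop}

\begin{proof}
Write the surfaces as $\C^2/(D\Z^2+Z\Z^2)$, with $D=\operatorname{diag}(1,d)$ and $Z$ in the Siegel space. By Section~\ref{conventions}, over some open set of $Z$ there is a smooth family of maps $X_Z\to A_Z$ normalizing such curves. We may assume that $p=0$, and that the fiber over $0$ is $\sum m_jP_j$ for disjoint sections $P_j$ with $\sum m_j=m$.

Let $x$ be a local coordinate along the fibers, and let $F(x,Z)\in\C^2$ be a local lift of the map. For a symmetric matrix $\Xi$, let $\partial_\Xi$ be the derivative in $Z$ in the direction $\Xi$. Define
\[
\sigma=\det(\partial_\Xi F,\,F_x)\big|_{\Xi=F_xF_x^{\mathsf T}}\ dx^3 .
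\]
A change of the coordinate $x$ rescales $F_x$ and adds a multiple of $F_x$ to $\partial_\Xi F$. Replacing $F$ by $F+Da+Zb$ adds $\Xi b$ to $\partial_\Xi F$, and for $\Xi=F_xF_x^{\mathsf T}$ this is again a multiple of $F_x$. So $\sigma$ is a well-defined holomorphic cubic differential on $X_Z$. Near $P_j$ we may choose $x$ and $F$ so that $x^{m_j}$ divides $F$, and then it divides $\sigma$. Since $\deg 3K_{X_Z}=6g-6$, it suffices to show that $\sigma\neq0$.

Suppose that $\sigma=0$ on $X_Z$. Locally write $F_x=x^kv$ with $v$ nowhere zero. The linear form $\Xi\mapsto\det(\partial_\Xi F,v)$ on symmetric matrices vanishes at $vv^{\mathsf T}$. The linear forms with this property make up a space of dimension $2$, and $\beta\mapsto\det(\Xi\beta,v)$ maps $\C^2$ injectively, hence isomorphically, onto it. So there is a unique holomorphic $\beta(x)\in\C^2$ with
\[
\det(\partial_\Xi F,v)=\det(\Xi\beta,v)\qquad\text{for all }\Xi .
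\]
It is independent of the coordinate. Along a loop on which $F$ changes by $Da+Zb$, it changes by $b\in\Z^2$. The entries of $d\beta$ are thus holomorphic $1$-forms on $X_Z$ with real periods, so they vanish. Hence $b=0$ for every loop. Then $dF$ has real periods too, and $F$ is constant, a contradiction.
\end{proof}

\subsection{Examples}
The first example extends the genus $2$ examples of \cite{KLC} to every genus, and completes the proof of Theorem~\ref{allclasses}.

\begin{example}\label{sharp}
Let $g\geq2$, $m=2g-1$ and $d=2g(g-1)$. The curve $C$ of Proposition~\ref{existence} attains the bound for $r=1$. Both inequalities in \eqref{range} are equalities, so $p=0$ is its only singular point. No nontrivial translation preserves $C$, and therefore every isogeny maps $C$ birationally onto its image.

The $2g+2$ fixed points of $\iota$ on the normalization map to $A[2]$. So the image of $C$ under multiplication by $2$, which has class $4l$, has multiplicity $2g+2$ at the origin.

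At the fixed point $z=1/2$, the value of $W$ is $\pm1$ by \eqref{inverse} and tends to $Q_0(1/2)/Q_0(0)=1$. So $C$ passes through the point $(z,w)=(1/2,0)$. The quotient of $A_q$ by this point is the surface of type $(1,d/2)$ with parameters $(2\tau,2t,\rho)$. The image of $C$ has self-intersection $4d$, so its class is twice the primitive one, and it has multiplicity $2g$ at the origin.
\end{example}

In Theorem~\ref{main}(b), in Example~\ref{sharp} and in genus $2$, the largest multiplicities come from Weierstrass points. One might therefore expect the bound $2g+2$ in all classes, but this is false.

\begin{example}\label{twentytwo}
Let $A$ be very general of type $(1,6)$, and take $L$ and $V$ as in Section~\ref{symmetric}. After translating by a point of $A[2]$, the origin is one of the four points at which the sections in $V$ are odd. Let $K_3\simeq(\Z/3)^2$ be the group of $3$-torsion points $a$ with $t_a^*L\simeq L$. Under the Heisenberg group of $K_3$ we have $H^0(A,L)=U\otimes H$, where $H$ is irreducible of dimension $3$ and $U$ is trivial of dimension $2$. By Schur's lemma, $\iota^*$ is the tensor product of an involution of $U$ and an involution of $H$ with eigenspaces $H^+,H^-$ of dimensions $2,1$. Since $\dim V=4$, the involution of $U$ is scalar and $V=U\otimes H^+$.

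Choose $0\neq u\in U$ such that the section spanning $u\otimes H^-$ vanishes at the origin, and let $C$ be its zero locus. The invariant subspace $u\otimes H$ vanishes at the origin, hence on all of $K_3$. So $C$ contains eight points of order $3$. It also has odd multiplicity at twelve points of order $2$, and positive even multiplicity at the origin. By \eqref{kummer}, these multiplicities are $1$ and $2$, the curve misses the rest of $A[2]$, and $\overline C$ is smooth. So the origin is the only singular point of $C$, and $g\leq6$. In fact $C$ is the nodal hyperelliptic curve of genus $6$ studied in \cite{GM,BGS}.

Multiplication by $6$ maps $C$ birationally onto a curve whose multiplicity at the origin is at least $8+12+2=22$, whereas $2g+2=14$.
\end{example}

\subsection{Questions and remarks}
By specialization, whenever \eqref{range} holds with $m\geq3$, every $(1,d)$-polarized surface of Picard rank $1$ contains a curve in $|L|$ of geometric genus at most $g$ with a point of multiplicity at least $m$. Our proofs of the upper bounds in terms of $g$ do require the surface to be general.

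For non-primitive classes, the best bound depending only on $g$ lies between $2g+2$ and $6g-6$. By Example~\ref{twentytwo}, it lies between $22$ and $30$ when $g=6$.

\begin{question}
For $g\geq3$, what is the largest multiplicity of a curve of geometric genus $g$ in a very general abelian surface?
\end{question}

\begin{thebibliography}{BOPY18}

\bibitem[Bau99]{Bauer} Th.~Bauer, \emph{Seshadri constants on algebraic surfaces}, Math. Ann. \textbf{313} (1999), 547--583.

\bibitem[BS20]{BS} Th.~Bauer and M.~Schmidt, \emph{Seshadri constants on principally polarized abelian surfaces with real multiplication}, arXiv:2008.09216.

\bibitem[BL04]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BGS26]{BGS} P.~Bor\'owka, P.~Grossi and A.~Shatsila, \emph{Hyperelliptic curves on $(1,d)$ abelian surfaces for $d\leq15$}, arXiv:2610.40989.

\bibitem[BOPY18]{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. \textbf{5} (2018), 398--463.

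\bibitem[DZ26]{DZ} P.~Dolce and F.~Zucconi, \emph{Uniform bounds for singularities of curves in abelian varieties}, arXiv:2612.13526.

\bibitem[Fay73]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GM25]{GM} P.~Grossi and F.~Moretti, \emph{An explicit class of Lagrangian surfaces}, preprint, 2025.

\bibitem[HMM26]{HMM} K.~Honigs, G.~McDonald and P.~M.~McDonald, \emph{An approach to curves in abelian surfaces using Fourier--Mukai and quadratic forms}, arXiv:2608.23779.

\bibitem[KLC19]{KLC} A.~L.~Knutsen and M.~Lelli-Chiesa, \emph{Genus two curves on abelian surfaces}, arXiv:1901.07603.

\bibitem[KLM15]{KLM} A.~L.~Knutsen, M.~Lelli-Chiesa and G.~Mongardi, \emph{Severi varieties and Brill--Noether theory of curves on abelian surfaces}, arXiv:1503.04465.

\bibitem[Ros12]{Rose} S.~C.~F.~Rose, \emph{Counting hyperelliptic curves on an Abelian surface with quasi-modular forms}, arXiv:1202.2094.

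\end{thebibliography}

\end{document}
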